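\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,booktabs,xcolor,framed}
\definecolor{shadecolor}{gray}{.93}
\newenvironment{graybox}{\begin{shaded}}{\end{shaded}}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\TRL}{\operatorname{TRL}}
\newcommand{\arm}{\operatorname{arm}}
\newcommand{\sa}{\mathtt{a}}
\renewcommand{\sb}{\mathtt{b}}

\title{The Maximum Total Run Length of a String Is $n^2/8+\Theta(n)$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A run in a string is a maximal periodic fragment that is at least twice as long as its period. For strings of length $n$, the number of runs and the sum of their exponents are linear in $n$, and both constants are known to within narrow ranges.

In 2013, Glen and Simpson studied the maximum possible sum $\tau(n)$ of the lengths of the runs. They proved that $n^2/8<\tau(n)<47n^2/72+2n$. They asked whether $\tau(n)/n^2$ converges, whether its limit is its infimum, whether its maximum occurs at $n=2$, and whether binary strings are optimal.

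We answer the first three questions, and answer the fourth for all large $n$:
\begin{enumerate}
\item The ratio $\tau(n)/n^2$ tends to $1/8$, which is its infimum over $n>1$.
\item For all sufficiently large $n$, we determine $\tau(n)$ exactly. The optimal string is binary, and it is unique up to reversal and renaming of letters.
\item For every $n$ we have $\tau(n)\le\binom n2+1$, so the ratio is largest at $n=2$.
\end{enumerate}
\end{abstract}

\section{Introduction}

A \emph{run} in a string is a fragment that is at least twice as long as its smallest period and cannot be extended in either direction with the same period. Every square occurring in a string lies in a run, so the runs describe all its consecutive repetitions. Kolpakov and Kucherov~\cite{KK99} proved that a string of length $n$ has $O(n)$ runs, and that their exponents (lengths divided by periods) also sum to $O(n)$.

Much work has gone into the two constants. Bannai et al.~\cite{Runs17} showed that there are fewer than $n$ runs, while some strings have more than $0.944n$~\cite{Simpson10}. For the sum of exponents, Czarkowski~\cite{Cz26} recently obtained the lower bound $2.04448n$ and the upper bound $2.3n$.

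The third natural statistic is the \emph{total run length} $\TRL(w)$, the sum of the lengths of the runs of $w$. Thus $\TRL(w)/|w|$ is the average number of runs that cover a position. Let $\tau(n)$ be the maximum of $\TRL(w)$ over strings of length $n$ and over all alphabets. Glen and Simpson~\cite{GS13} introduced this function and proved that
\[
\frac{n^2}{8}<\tau(n)<\frac{47n^2}{72}+2n\qquad(n>1).
\]
The two leading constants differ by a factor of more than five, and to our knowledge neither has been improved. Glen and Simpson left open whether $\tau(n)/n^2$ has a limit. They suggested that the limit may be the infimum over $n>1$ and that the maximum occurs at $n=2$. They also asked whether $\tau(n)$ is attained by binary strings.

\subsection*{Our Contributions}

We begin with a short argument that works for every length. A run of period at least two matches blocks of equal letters with each other, and two blocks can be matched in only two ways.

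\begin{theorem}[Informal version of Theorem~\ref{thm:all}]\label{thm:all-inf}
The ratio $\tau(n)/n^2$ attains its maximum $1/2$ only at $n=2$.
\end{theorem}

Next we find the leading constant. Two adjacent runs with the same period can support many nested squares around the point where they meet. We show that all other runs have total length $O(n\log n)$. It then remains to optimize the lengths and periods of the adjacent runs. The best choice is two runs of period two, each covering half of the string.

\begin{theorem}[Informal version of Theorem~\ref{thm:leading} and Corollary~\ref{cor:limit}]\label{thm:leading-inf}
The ratio $\tau(n)/n^2$ tends to $1/8$, which is its infimum over $n>1$.
\end{theorem}

The proof builds on three earlier ideas. Rytter~\cite{Rytter06} treated runs with highly periodic roots separately from the rest. Crochemore and Ilie~\cite{CI08} grouped runs with close centers and close periods. Charalampopoulos et al.~\cite{Squares25} described the nested runs supported by two neighboring runs, calling them the layers of a pyramid. We prove the versions of these ideas that we need.

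Finally, we show that the two runs of an optimal string cover all but a bounded number of letters, and we determine the remaining letters.

\begin{theorem}[Informal version of Theorem~\ref{thm:exact}]\label{thm:exact-inf}
For all sufficiently large $k$, the values of $\tau$ at $4k+2$, $4k+3$, $4k+4$, and $4k+5$ are $2k^2+8k$ plus $5$, $11$, $16$, and $28$, respectively. In each case the optimal string is binary and essentially unique.
\end{theorem}

Some restriction on $k$ is necessary. The formula agrees with the table in~\cite{GS13} at $n=10,15,17,21$, but it gives $95$ at $n=22$, where that table has a string of total run length $99$. We do not determine the length from which the formula holds, nor whether binary strings are optimal below that length.

\section{Known Technical Results}

This section fixes notation and collects standard facts about runs. Shaded boxes contain examples, on which no proof depends.

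\subsection{Runs and Their Arms}

Throughout, $w=w[0]\cdots w[n-1]$. We write $[i,j)$ for the interval of positions $i,\dots,j-1$, and $I+p$ for an interval $I$ shifted by $p$. An interval has \emph{period} $p$ if $w[x]=w[x+p]$ whenever it contains both $x$ and $x+p$.

A \emph{run} is an interval $R=[\ell_R,r_R)$ whose smallest period $p$ satisfies $|R|\ge2p$ and which lies in no larger interval with period $p$. We call $p$ the period of the run. Its \emph{arm} is
\[
\arm(R)=[\ell_R,r_R-p).
\]
This is a maximal interval of positions $x\in[0,n-p)$ with $w[x]=w[x+p]$. Hence distinct runs of the same period have disjoint arms. Moreover,
\begin{equation}\label{eq:arm}
p\le|\arm(R)|\qquad\text{and}\qquad |R|\le2|\arm(R)|.
\end{equation}

\begin{graybox}
Our running example is $w=\mathtt{abababa\,ababababa\,ababa}$, of length $21$. Its runs are listed below, and $\TRL(w)=92$.
\begin{center}
\begin{tabular}{clc}
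\toprule
Period & Runs & Total length\\
\midrule
1 & $[6,8)$, $[15,17)$ & 4\\
2 & $[0,7)$, $[7,16)$, $[16,21)$ & 21\\
3 & $[4,10)$, $[13,19)$ & 12\\
5 & $[2,12)$, $[11,21)$ & 20\\
7 & $[0,14)$ & 14\\
9 & $[0,21)$ & 21\\
\bottomrule
\end{tabular}
\end{center}
\end{graybox}

\subsection{Periodicity}

\begin{theorem}[\cite{FW65}]\label{thm:fw}
A string of length at least $p+q$ with periods $p$ and $q$ has period $\gcd(p,q)$.
\end{theorem}

A string is \emph{primitive} if it is not a power of a shorter string. In a run of period $p$, every substring of length $p$ is primitive.

\begin{lemma}[Folklore]\label{lem:basic}\leavevmode
\begin{enumerate}
\item[(a)] Suppose that an interval of length at least $2p$ has period $p$ and contains a primitive substring of length $p$. Then it lies in a unique run of period $p$.
\item[(b)] Distinct runs of periods $p$ and $q$ share fewer than $p+q$ positions. If $p=q$, they share fewer than $p$.
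\item[(c)] If a string of length $q$ occurs at positions $x$ and $y$ inside a run of period $q$, then $x\equiv y\pmod q$.
\end{enumerate}
\end{lemma}

\begin{proof}
In (a), a smaller period would, by Theorem~\ref{thm:fw}, give a period properly dividing $p$. This contradicts primitivity, so it suffices to extend the interval as far as possible.

In (b), if $p\ne q$, a common part of length $p+q$ would give both runs the period $\gcd(p,q)$. If $p=q$, a common part of length $p$ would give their union the period $p$.

Part (c) holds because a primitive string differs from each of its nontrivial rotations.
\end{proof}

\subsection{Alternating Strings}

Let $A_m$ be the prefix of length $m$ of $\mathtt{ababab}\cdots$. For odd $m$, the string $A_m$ is primitive, since a proper power that begins and ends with $\sa$ contains $\mathtt{aa}$.

\begin{theorem}[{\cite[Theorem 2 and its proof]{GS13}}]\label{thm:gs}
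For $k\ge2$, we have $\TRL(A_{2k+1}A_{2k+1})=2k^2+8k+4$. For all $n>1$, we have $\tau(n)>n^2/8$.
\end{theorem}

The function $\tau$ is nondecreasing, because appending a new letter to a string leaves its runs unchanged.

\section{Upper Bound for Strings of Every Length}

\begin{theorem}[Formal version of Theorem~\ref{thm:all-inf}]\label{thm:all}
For every $n\ge1$, we have $\tau(n)\le\binom n2+1$. Consequently, $\tau(n)\le n^2/2$, with equality only for $n=2$.
\end{theorem}

\begin{proof}
A \emph{block} is a maximal interval of equal letters. A \emph{link} is a pair $(x,x+p)$ such that $x$ lies in the arm of a run of period $p\ge2$. A link determines its run. By~\eqref{eq:arm}, the runs of period at least two have total length at most twice the number of links.

Consider a link $(x,x+p)$ of a run $R$, and let $B$ and $B'$ be the blocks containing $x$ and $x+p$. These blocks have the same letter. Any $p$ consecutive positions of $R$ contain two different letters, so $B\ne B'$ and $\arm(R)\not\subseteq B$. The arm therefore crosses one end of $B$, and the shift by $p$ takes this end to the corresponding end of $B'$.

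Thus $p$ is the distance between the left ends of $B$ and $B'$, or between their right ends. Each choice allows at most $\min\{|B|,|B'|\}$ links between the blocks, and the choices coincide when $|B|=|B'|$. In all cases, at most $|B|+|B'|-1$ links join $B$ and $B'$.

Suppose that a letter $c$ occurs $n_c$ times, in $N_c$ blocks. Summing over pairs of these blocks, twice the number of their links is at most $(N_c-1)(2n_c-N_c)$. The runs of period one with letter $c$ have total length at most $2(n_c-N_c)$. These two bounds add up to $N_c(2n_c-N_c)-N_c$.

Let $N=\sum_cN_c$ and $D=n-N$. Consecutive blocks have different letters, so $N_c\le(N+1)/2$. Therefore
\[
\TRL(w)\le\frac{(N+1)(2n-N)}2-N=\frac{n^2-n+D(3-D)}2\le\binom n2+1,
\]
where the last step uses that $D$ is an integer. This is less than $n^2/2$ for $n\ge3$, while $\tau(1)=0$ and $\tau(2)=2$.
\end{proof}

\section{Optimal Bound on the Leading Term}\label{sec:leading}

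Call $w$ \emph{$\varepsilon$-split} if it has two runs $[\ell,z)$ and $[z,r)$ of period two, on the same two letters, each of length at least $(1/2-\varepsilon)n$.

\begin{theorem}[Formal version of Theorem~\ref{thm:leading-inf}]\label{thm:leading}
We have $\tau(n)\le n^2/8+O(n^{5/3}\log n)$. Moreover, for every $\varepsilon>0$ and all sufficiently large $n$, every string of length $n$ with total run length at least $n^2/8$ is $\varepsilon$-split.
\end{theorem}

Together with Theorem~\ref{thm:gs}, this gives the limit.

\begin{corollary}\label{cor:limit}
$\displaystyle\lim_{n\to\infty}\frac{\tau(n)}{n^2}=\inf_{n>1}\frac{\tau(n)}{n^2}=\frac18$.
\end{corollary}

We first describe the runs responsible for the quadratic term. We then bound the remaining runs, and finally add up the contributions.

\subsection{Neighbors and Layers}

Suppose that a run matches a part of one periodic region with a part of another. The next lemma says that the match stops where one of the regions stops, unless both stop at once.

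\begin{lemma}\label{lem:align}
Let $F$ and $G$ be runs of period $q$, let $R$ be a run of period $p$, and put $J=F\cap(G-p)$. Suppose that $|J\cap\arm(R)|\ge q$. Then $J\subseteq\arm(R)$. These two intervals have the same left end unless $p=\ell_G-\ell_F$, and the same right end unless $p=r_G-r_F$.
\end{lemma}

\begin{proof}
On $J$, the sequences $w[x]$ and $w[x+p]$ both have period $q$. They agree on $q$ consecutive positions, so they agree on all of $J$. Maximality of the arm gives $J\subseteq\arm(R)$.

Suppose that $p\ne\ell_G-\ell_F$, and let $x$ be the integer immediately before $J$. If $x=-1$, the left ends agree. Otherwise exactly one of $x\in F$ and $x+p\in G$ holds. By maximality of $F$ and $G$, exactly one of the equalities
\[
w[x]=w[x+q],\qquad w[x+p]=w[x+p+q]
\]
holds. Their right-hand sides are equal, since $x+q\in J$. Hence $w[x]\ne w[x+p]$, and $x\notin\arm(R)$. The argument for the right ends is symmetric.
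\end{proof}

A pair $(F,G)$ of runs of the same period $q$ is a pair of \emph{neighbors} if
\[
|F|,|G|\ge3q\qquad\text{and}\qquad \ell_F<\ell_G\le r_F<r_G.
\]
By Lemma~\ref{lem:basic}(b), we then have $r_F-\ell_G<q$. In particular, $G$ contains $[r_F,r_F+q)$, so $F$ determines $G$. Symmetrically, $G$ determines $F$.

A \emph{layer} over these neighbors is a run of period $p\ge q$ that has the form $[\ell_G-p,r_F+p)$ and lies in $F\cup G$. Its length is less than $2p+q\le3p$. Consequently, a member of a pair of neighbors is never a layer. We call a pair of neighbors a \emph{base} if there is a layer over it.

\begin{graybox}
In the running example, $F=[0,7)$ and $G=[7,16)$ form a base. Its layers are $[4,10)$, $[2,12)$, and $[0,14)$. The run $[0,21)$ has period $9=r_G-r_F$. This is an exceptional period in Lemma~\ref{lem:align}, and the run does continue beyond $G$.
\end{graybox}

\begin{lemma}\label{lem:layers}
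Let $(F,G)$ be a base of period $q$, and put $\mu=\min\{|F|,|G|\}$. Then $q\ge2$, the runs $F$ and $G$ use the same letters, and the layers over them have total length at most $\mu^2/q+3\mu$.
\end{lemma}

\begin{proof}
If there is a layer of period $p$, then the first $q$ letters of $G$ also occur inside $F$, at position $\ell_G-p$. Thus $F$ and $G$ use the same letters. If $q=1$, they would be adjacent blocks of one letter, which is impossible.

By Lemma~\ref{lem:basic}(c), the periods of the layers are congruent modulo $q$. They are distinct and at most $\mu$. The corresponding intervals $[p,p+q)$ are therefore disjoint, and the total length of the layers is at most
\[
\sum_p(2p+q)=\sum_p\frac{(p+q)^2-p^2}{q}\le\frac{(\mu+q)^2}{q}\le\frac{\mu^2}{q}+3\mu.\qedhere
\]
\end{proof}

\subsection{Upper Bounding the Remaining Runs}

A \emph{center} of a run $R$ of period $p$ is an integer $z$ with $[z-p,z+p)\subseteq R$. The run has exactly $|R|-2p+1$ centers.

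\begin{lemma}\label{lem:crowd}
Let $h\ge1$, $P\ge10h$, and $Z$ be integers. Let $\mathcal C$ be the set of runs that have their period in $[P,P+h)$ and a center in $[Z,Z+h)$. Then all but at most two runs of $\mathcal C$ are layers.
\end{lemma}

\begin{proof}
The arm of every run in $\mathcal C$ contains $I_0=[Z+h-P,Z)$, so these runs have distinct periods. We may assume that $\mathcal C$ contains runs $R$ and $R'$ of periods $p<p'$. Put $\delta=p'-p<h$. Whenever $x$ and $x+\delta$ lie in $I_0$, we have
\[
w[x]=w[x+p']=w[(x+\delta)+p]=w[x+\delta].
\]
Thus the smallest period $q$ of $I_0$ is less than $h$. Since $|I_0|\ge9h$, the interval $I_0$ lies in a run $F$ of period $q$. Its copy $I_0+p$ lies in a run $G$ of period $q$. Both runs have length at least $3q$.

If $F=G$, this run shares the interval $[Z+h-P,Z+p)$ with $R$, contrary to Lemma~\ref{lem:basic}(b). Hence $F$ and $G$ are distinct and share fewer than $q$ positions. In particular, $I_0\not\subseteq G$ and $I_0+p\not\subseteq F$. It follows that the numbers
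\[
\alpha=\ell_G-\ell_F\qquad\text{and}\qquad\beta=r_G-r_F
\]
are positive. Put $m=\min\{\alpha,\beta\}$.

Now take any $S\in\mathcal C$, and let $s$ be its period. The interval $I=[Z+2h-P,Z-h)$ has length at least $q$ and lies in $I_0$. Also,
\[
I+s\subseteq[Z+2h,Z+P)\subseteq I_0+p\subseteq G.
\]
This has two consequences. First, all periods in $\mathcal C$ are congruent modulo $q$, by Lemma~\ref{lem:basic}(c). Second, Lemma~\ref{lem:align} applies to $F$, $G$, and $S$.

Suppose that $s\notin\{\alpha,\beta\}$. Then $\arm(S)=F\cap(G-s)$. This interval has length at least $s$ and lies in $[\ell_G-s,r_F)$. Hence $\ell_G\le r_F$, so $F$ and $G$ are neighbors. Furthermore,
\[
s\le\min\{|F|,|G|\}=m+(r_F-\ell_G)<m+q.
\]
If $s<m$, then $S=[\ell_G-s,r_F+s)$, and $S$ is a layer.

Thus a run of $\mathcal C$ that is not a layer has period $\max\{\alpha,\beta\}$ or a period in $[m,m+q)$. The periods are distinct and congruent modulo $q$, so there are at most two such runs.
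\end{proof}

\begin{lemma}\label{lem:rest}
The runs that are not layers have total length $O(n\log n)$.
\end{lemma}

\begin{proof}
By~\eqref{eq:arm}, the runs of any one period have total length at most $2n$. This handles the periods below ten.

Fix a power of two $h\ge1$ with $10h\le n$, and consider the runs with periods in $[10h,20h)$ that are not layers. Apply Lemma~\ref{lem:crowd} with $P\in\{10h,11h,\dots,19h\}$ and with $Z$ ranging over the multiples of $h$ in $[0,n)$. This gives at most $20n/h$ sets, each containing at most two of these runs.

A run that belongs to $\nu$ of the sets has $\nu\ge1$ and at most $\nu h$ centers. Its length is therefore at most $40h+\nu h\le41\nu h$. So the total length for this $h$ is at most $41h\cdot40n/h=O(n)$. There are $O(\log n)$ choices of $h$.
\end{proof}

\subsection{Summing over the Bases}

\begin{proof}[Proof of Theorem~\ref{thm:leading}]
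For a base $B$, let $q_B$ be its period and $\mu_B$ the length of its shorter run. Different bases have different first members, and these members are not layers. Lemma~\ref{lem:rest} therefore gives $\sum_B\mu_B=O(n\log n)$.

Call a base \emph{long} if $\mu_B/q_B>n^{2/3}$. By Lemmas~\ref{lem:layers} and~\ref{lem:rest},
\begin{equation}\label{eq:long}
\TRL(w)\le\sum_{B\text{ long}}\frac{\mu_B^2}{q_B}+O(n^{5/3}\log n).
\end{equation}
If there is no long base, then $\TRL(w)=o(n^2)$ and there is nothing to prove. Assume that there is one.

The runs that belong to long bases have lengths above $n^{2/3}$ and periods below $n^{1/3}$. Any two share fewer than $2n^{1/3}$ positions, so for large $n$ none contains another. When they are listed from left to right, each covers at most $2n^{1/3}$ positions already covered by its predecessors. Their total length $T$ therefore satisfies
\[
T\le\frac{n}{1-2n^{-1/3}}=n+O(n^{2/3}).
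\]

Each run is the first member of at most one base and the second member of at most one. Hence the long bases are the edges of disjoint paths directed from left to right. Let $(F,G)$ be a long base with the largest value $\mu$ of $\mu_B$, and let $q$ be its period.

To this base and to the later bases on its path, assign their second members. To every other long base, assign its first member. No run is assigned twice, and $F$ is not assigned at all. Thus $\sum_{B\text{ long}}\mu_B\le T-\mu$. Since every $q_B\ge2$,
\[
\sum_{B\text{ long}}\frac{\mu_B^2}{q_B}\le\frac{\mu^2}{q}+\frac\mu2(T-2\mu).
\]
Substituting into~\eqref{eq:long}, we obtain
\[
\TRL(w)\le\frac{n^2}{8}-\frac12\Bigl(\mu-\frac n2\Bigr)^2-\Bigl(\frac12-\frac1q\Bigr)\mu^2+O(n^{5/3}\log n).
\]
This proves the upper bound.

If $\TRL(w)\ge n^2/8$, the same inequality gives $\mu=n/2+o(n)$, and then $q=2$ for large $n$. By Lemma~\ref{lem:layers}, the runs $F$ and $G$ alternate the same two letters. If they shared a position, their union would also alternate, contrary to maximality. Hence $r_F=\ell_G$, and $w$ is $\varepsilon$-split for large $n$.
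\end{proof}

\section{Exact Value for Long Strings}

Throughout this section, we write
\[
n=4k+2+j\quad\text{with }j\in\{0,1,2,3\},\qquad P=2k+1.
\]
Thus $P$ is the largest odd integer not exceeding $n/2$. Define
\[
W_n=\begin{cases}
(\mathtt{ba})^k\,A_P\,\sa&\text{if }j=0,\\
A_{P-2}\,A_P\,A_{j+2}&\text{if }j\in\{1,2,3\}.
\end{cases}
\]
The running example is $W_{21}$. Several short members of this family appear, up to reversal, in the table of~\cite{GS13}.

\begin{theorem}[Formal version of Theorem~\ref{thm:exact-inf}]\label{thm:exact}
For all sufficiently large $n$,
\[
\tau(n)=2k^2+8k+c_j,\qquad(c_0,c_1,c_2,c_3)=(5,11,16,28).
\]
Up to reversal and renaming of letters, $W_n$ is the only string attaining this value. In particular, $\tau(n)=n^2/8+(6-j)n/4+O(1)$.
\end{theorem}

By Theorem~\ref{thm:leading}, an optimal string consists mostly of two alternating runs. We list the runs that cross their common boundary and show that every odd period up to $P$ must occur among them. This leaves at most five letters outside the two runs, and we optimize these letters directly.

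\subsection{Runs of a Split String}

Let $n\ge20$, and let $w$ be $(1/10)$-split, with runs $F=[\ell,z)$ and $G=[z,r)$ of lengths $f,g\ge2n/5$. By maximality of $F$, we have $w[z-1]=w[z]$. Name this letter $\sa$, and name the other letter of the two runs $\sb$.

Let $Y$ be the part of $w$ after $G$. Let $X$ be the part before $F$, \emph{read from right to left}. For a string $U$, let $e(U)$ be the length of its longest common prefix with $\mathtt{abab}\cdots$.

A run is \emph{central} if it contains both $z-1$ and $z$, and its period is then a \emph{central period}. Apart from $F$, $G$, and the central runs, every run lies in $[0,z)$ or in $[z,n)$. We call these runs \emph{left} and \emph{right}, and denote their total lengths by $\lambda$ and $\rho$.

\begin{lemma}\label{lem:central}\leavevmode
\begin{enumerate}
\item[(a)] The central runs have distinct odd periods.
\item[(b)] Every odd $p\le\min\{f,g\}$ is a central period. Any other central period equals $\max\{f,g\}$.
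\item[(c)] A central run of period $p$ has left end $\max\{\ell,z-p\}$ if $p\ne f$, and $\ell-e(X)$ if $p=f$. It has right end $\min\{r,z+p\}$ if $p\ne g$, and $r+e(Y)$ if $p=g$.
\end{enumerate}
\end{lemma}

\begin{proof}
The central run of period one is $[z-1,z+1)$, in agreement with the statement. Let $R$ be a central run of period $p\ge2$, and put $J=F\cap(G-p)$. Since $p\le n/2$,
\[
|J|=\min\{f,g,p,f+g-p\}\ge\min\{p,3n/10\}.
\]

We claim that $|J\cap\arm(R)|\ge2$. If $R\subseteq[z-p,z+p)$, then $R$ equals this interval, and its arm contains $J$. Otherwise $R$ contains a second occurrence of $\mathtt{aa}$ at distance $p$ from the central one. Neither $F$ nor $G$ contains $\mathtt{aa}$, so $p\ge\min\{f,g\}\ge2n/5$. The arm and $J$ then have lengths at least $2n/5$ and $3n/10$. Both lie in $[0,n-p)$, whose length is at most $3n/5$. They therefore share at least $n/10\ge2$ positions.

Lemma~\ref{lem:align} now gives $J\subseteq\arm(R)$, so $p$ determines $R$. The letter $\sa$ occupies positions of opposite parities in $F$ and $G$, so $p$ is odd. This proves (a).

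The same lemma gives the left end in (c) when $p\ne f$, and the right end when $p\ne g$. If $p=g$, the run continues past $r$ exactly as long as $Y$ agrees with the beginning of $G$. Since $|Y|<g$, this is for $e(Y)$ letters. The case $p=f$ is symmetric.

If $p\notin\{f,g\}$, then $\arm(R)=J$, so $p\le\min\{f,g\}$. Conversely, for odd $p\le\min\{f,g\}$, the interval $[z-p,z+p)$ spells $A_pA_p$. By Lemma~\ref{lem:basic}(a), it lies in a run of period $p$. This proves (b).
\end{proof}

A right run of period $p$ shares at most $p+1$ positions with $G$. It cannot lie inside $G$, since that would force $p=1$. Hence $2p\le p+1+|Y|$, and the run lies within the last $2|Y|+2$ letters of $w$. It is also a run of this suffix. Theorem~\ref{thm:all} and symmetry now give
\begin{equation}\label{eq:sides}
\rho\le2(|Y|+1)^2,\qquad\lambda\le2(|X|+1)^2.
\end{equation}

For short $Y$ we need sharper bounds. Define $\Phi$ by the following table.
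\begin{center}
\begin{tabular}{c|cccccc}
$y$ & 0 & 1 & 2 & 3 & 4 & 5\\
\hline
$\Phi(y)$ & 0 & 3 & 4 & 11 & 16 & 28
\end{tabular}
\end{center}

\begin{lemma}\label{lem:ends}
Suppose that $G$ ends with $\sa$ and that $y=|Y|\le5$. If $y=4$, suppose that $Y$ begins with $\sa$. If $y=5$, suppose that it begins with $\mathtt{ab}$. Then
\[
e(Y)+\rho\le\Phi(y).
\]
Equality holds for $Y=A_y$, and for no other $Y$ when $y\ge3$.
\end{lemma}

\begin{proof}
Consider a right run of period $p$ that contains $t\ge2$ letters of $G$. We have $p\ne1$ because $G$ alternates. Lemma~\ref{lem:basic}(b) gives $p\ne2$ and $t\le p+1$. If $p$ is odd, letters of $G$ at distance $p$ differ, so $t\le p$. If $p$ is even, primitivity gives $t<p$. The run also contains at least $2p-t$ letters of $Y$. Only the following cases remain, where $x$ denotes a letter.
\begin{center}
\begin{tabular}{c|cccc}
$(p,t)$ & $(3,3)$ & $(3,2)$ & $(4,3)$ & $(5,5)$\\
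\hline
Prefix of $Y$ & $\mathtt{aba}$ & $x\mathtt{ba}x$ & $x\mathtt{aba}x$ & $\mathtt{ababa}$
\end{tabular}
\end{center}
Under our assumptions, such a run exists only if $Y$ begins with $\mathtt{aba}$. Its period is three, or possibly five when $Y=\mathtt{ababa}$. All other right runs lie in the suffix $\sa Y$.

For $Y=A_y$, the right runs are the squares $A_pA_p$ for odd $p\le y$, together with $Y$ itself if $y\ge4$. For $y=0,\dots,5$, their total lengths are $0,2,2,8,12,23$. Adding $e(Y)=y$ gives $\Phi(y)$.

Now let $Y\ne A_y$, so that $e(Y)\le y-1$.
\begin{itemize}
\item Let $y\le3$. All right runs lie in $\sa Y$, and the runs of a string of at most four letters are disjoint. Thus $e(Y)+\rho\le2y$. This is at most $\Phi(y)$, strictly so for $y=3$.
\item Let $y=4$. For $Y=\mathtt{abaa}$, the sum is $3+(2+2+7)=14$. For $Y=\mathtt{aba}x$ with $x\notin\{\sa,\sb\}$, it is $11$. In all other cases $e(Y)\le2$, and periods one and two each contribute at most five. The sum is then at most $12$.
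\item Let $y=5$. The runs of period one contribute at most six. There is at most one run of period two in $\sa Y$, and it contributes at most six. Runs of period three lie in the last eight letters, so there is at most one. The sum is at most $4+6+6+8=24$.\qedhere
\end{itemize}
\end{proof}

By reversal, the lemma also bounds $e(X)+\lambda$ when $F$ begins with $\sa$. By exchanging the two letters if necessary, we get $\rho\le\Phi(|Y|)$ whenever $|Y|\le3$, and $\lambda\le\Phi(|X|)$ whenever $|X|\le3$.

\subsection{Structure of an Optimal String}

Put
\[
L=2k^2+8k+4=2P+\sum_{\substack{p\le P\\p\text{ odd}}}2p.
\]
Theorem~\ref{thm:gs} and monotonicity give $\tau(n)\ge L$.

\begin{lemma}\label{lem:full}
For all sufficiently large $n$, every string with $\TRL(w)=\tau(n)$ is $(1/100)$-split, and its central periods are exactly the odd integers from $1$ to $P$.
\end{lemma}

\begin{proof}
The first statement follows from Theorems~\ref{thm:gs} and~\ref{thm:leading}. After reversing $w$ if necessary, assume that $f\le g$. Put $\Delta=n-2f$, so that $|X|+|Y|\le\Delta\le n/50$.

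By Lemma~\ref{lem:central}, a central run of period $p\notin\{f,g\}$ has length $2p$, with $p<f$ odd. These runs contribute at most $f^2/2$. The other central runs contribute at most $2n$, and $F$ and $G$ contribute at most $n$. Using~\eqref{eq:sides}, we get
\[
\frac{n^2}{8}\le\frac{(n-\Delta)^2}{8}+3n+2(\Delta+2)^2.
\]
For $n\ge100$ we have $\Delta+2\le n/24$, and hence
\[
\frac{n\Delta}{4}\le3n+3(\Delta+2)^2\le3n+\frac{n(\Delta+2)}8.
\]
Thus $\Delta\le26$.

It follows that $\lambda+\rho=O(1)$, and that a central run of period $p\in\{f,g\}$ has length at most $n\le2p+26$. Therefore
\[
\TRL(w)\le2P+\sum_{p\text{ central}}2p+O(1).
\]
All central periods are odd and at most $P$. If some odd $p\le P$ were missing, Lemma~\ref{lem:central}(b) would give $p>f\ge n/2-13$. Then $\TRL(w)\le L-n+O(1)<L$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:exact}]
By Lemma~\ref{lem:full}, it suffices to maximize over the $(1/100)$-split strings in which every odd $p\le P$ is a central period. We may assume that $f\le g$.

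For large $n$, the string $W_n$ is of this kind. Indeed, Lemma~\ref{lem:central}(b) supplies the odd periods up to $P-2$. The whole string is a run of period $P$, because it is a substring of $A_PA_PA_P$ of length at least $2P$.

For any string of this kind, its surplus $\sigma=\TRL(w)-L$ is
\begin{equation}\label{eq:surplus}
\sigma=(f+g-2P)+\lambda+\rho+\sum_{R\text{ central}}(|R|-2p_R),
\end{equation}
where $p_R$ is the period of $R$. Only periods $f$ and $g$ can contribute to the last sum. If $f<P$, then Lemma~\ref{lem:central}(b) forces $g=P$ and $f\ge P-2$. There are thus three cases.

\paragraph{Case 1: $f\ge P$.}
Put $i=f-P+|X|$, so that $j-i=g-P+|Y|$. The last sum in~\eqref{eq:surplus} consists of $e(X)$ if $f=P$, together with $e(Y)$ if $g=P$. The function $\Phi$ increases by at least one at each step. Lemma~\ref{lem:ends} and the remark following it therefore give
\[
\sigma\le\Phi(i)+\Phi(j-i).
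\]

\paragraph{Case 2: $f=P-1$ and $g=P$.}
Here $|X|+|Y|=j+1$. The even number $f$ is not a central period. The central run of period $P$ has length $2P-1+e(Y)$, so $Y$ begins with $\sa$. Hence
\[
\sigma=\lambda+\bigl(e(Y)+\rho\bigr)-2\le\Phi(|X|)+\Phi(|Y|)-2.
\]

\paragraph{Case 3: $f=P-2$ and $g=P$.}
Here $|X|+|Y|=j+2$. The central run of period $P$ has length $2P-2+e(Y)$, so $Y$ begins with $\mathtt{ab}$. The central run of period $f$ has length $2f+e(X)$. Hence
\[
\sigma=\bigl(e(X)+\lambda\bigr)+\bigl(e(Y)+\rho\bigr)-4\le\Phi(|X|)+\Phi(|Y|)-4.
\]

Substituting the values of $\Phi$ gives the following upper bounds on $\sigma$.
\begin{center}
\begin{tabular}{lcccc}
\toprule
 & $j=0$ & $j=1$ & $j=2$ & $j=3$\\
\midrule
Case 1 & 0 & 3 & 6 & 11\\
Case 2 & \textbf{1} & 4 & 9 & 14\\
Case 3, $X$ nonempty & --- & 3 & 10 & 15\\
Case 3, $X$ empty & 0 & \textbf{7} & \textbf{12} & \textbf{24}\\
\bottomrule
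\end{tabular}
\end{center}
For $j=0$, Case 2 forces $X$ to be empty and $Y=\sa$. This string is $W_n$, and its surplus is $1$. For $j\ge1$, Lemma~\ref{lem:ends} shows that the bold entry is attained exactly when $Y=A_{j+2}$. This string is again $W_n$.

Thus $\tau(n)$ equals $L+1$, $L+7$, $L+12$, or $L+24$ for $j=0,1,2,3$, respectively, and the optimal string is unique up to reversal and renaming of letters.
\end{proof}

\section*{AI methodology}
The proofs and the text were produced by an AI model. No step relies on a computer calculation. The comparison values for short strings are quoted from~\cite{GS13}.

\begin{thebibliography}{9}

\bibitem{Runs17}
H.~Bannai, T.~I, S.~Inenaga, Y.~Nakashima, M.~Takeda, and K.~Tsuruta.
The ``runs'' theorem.
\emph{SIAM Journal on Computing} 46(5), 2017. arXiv:1406.0263.

\bibitem{Squares25}
P.~Charalampopoulos, M.~Mohamed, J.~Radoszewski, W.~Rytter, T.~Wale\'n, and W.~Zuba.
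Counting distinct square substrings in sublinear time.
In \emph{MFCS}, 2025.

\bibitem{CI08}
M.~Crochemore and L.~Ilie.
Maximal repetitions in strings.
\emph{Journal of Computer and System Sciences} 74(5), 2008.

\bibitem{Cz26}
A.~Czarkowski.
Improved bounds on the sum of exponents of runs in a string.
In \emph{CPM}, LIPIcs 369, Article 23, 2026.

\bibitem{FW65}
N.~J. Fine and H.~S. Wilf.
Uniqueness theorems for periodic functions.
\emph{Proceedings of the American Mathematical Society} 16, 1965.

\bibitem{GS13}
A.~Glen and J.~Simpson.
The total run length of a word.
\emph{Theoretical Computer Science} 501, 2013. arXiv:1301.6568.

\bibitem{KK99}
R.~Kolpakov and G.~Kucherov.
Finding maximal repetitions in a word in linear time.
In \emph{FOCS}, 1999.

\bibitem{Rytter06}
W.~Rytter.
The number of runs in a string: improved analysis of the linear upper bound.
In \emph{STACS}, 2006.

\bibitem{Simpson10}
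J.~Simpson.
Modified Padovan words and the maximum number of runs in a word.
\emph{Australasian Journal of Combinatorics} 46, 2010.

\end{thebibliography}
\end{document}
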